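\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\cpbar}{\overline{\mathbf{CP}}^2}
\newcommand{\RP}{\mathbf{RP}^2}
\newcommand{\M}{\mathcal M}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[Rank stable instantons and the metric]{The Rank Stable Topology of Instantons on $\cpbar$ and its Dependence on the Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Riemannian metric $g$ on $\cpbar$, write $\M_k^n(g)$ for the space of based $SU(n)$-instantons of charge $k$ and $\M_k^\infty(g)$ for its limit over $n$. Bryan and Sanders proved that $\M_k^\infty\simeq BU(k)\times BU(k)$ for the Fubini--Study metric. We extend this to a class of metrics containing all K\"ahler metrics of positive bisectional curvature, and we find the exact stable range: $\M_k^n\to\M_k^\infty$ is $(2n-3)$-connected in every charge, and no better. We then show that the equivalence does not extend to all metrics, or even to generic ones. On a non-empty open set of metrics it fails for every $k\ge1$.
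\end{abstract}

\maketitle

\section{Introduction}

Taubes \cite{Ta} proved that based instanton moduli spaces approach a mapping space as the charge tends to infinity. In particular, the limit does not see the metric. One can instead fix the charge $k$ and let the rank grow, by adding trivial connections. The limit is then $BU(k)$ for the round four-sphere (Kirwan \cite{Kir}, Sanders \cite{Sa}), and $BU(k)\times BU(k)$ for the Fubini--Study metric on $\cpbar$, the projective plane with reversed orientation (Bryan and Sanders \cite{BS}). The orthogonal and symplectic groups were treated in \cite{BS2}. Santos \cite{San1,San2} treated connected sums of copies of $\cpbar$ in charges one and two.

All of these rank stable results use special metrics, for which instantons correspond to framed holomorphic bundles \cite{Ki,Bu}. In this paper we ask what happens for other metrics $g$ on $X=\cpbar$. We write $\M_k^n(g)$ for the based moduli space in rank $n$ and charge $k$, and $\M_k^\infty(g)$ for the direct limit over $n$.

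Call $g$ \emph{unobstructed} if $d_A^+:\Omega^1(E)\to\Omega^+(E)$ is onto for every anti-self-dual (ASD) unitary connection $A$ on every Hermitian bundle $E$. Our first result extends and sharpens the theorem of Bryan and Sanders.

\begin{theorem}\label{thm:pos}
Suppose that $g$ is joined to the Fubini--Study metric by a smooth path of unobstructed metrics. Then $\M_k^\infty(g)\simeq BU(k)\times BU(k)$. For all $k\ge1$ and $n\ge2$, the inclusion $\M_k^n(g)\hookrightarrow\M_k^\infty(g)$ is $(2n-3)$-connected and is not $(2n-2)$-connected.

The hypothesis holds on the component of the Fubini--Study metric in the set of metrics with $\frac13\mathrm{scal}-2W^+>0$. This component contains every K\"ahler metric on $\mathbf{CP}^2$ of positive bisectional curvature.
\end{theorem}

In view of Taubes' theorem, one would like to have $\M_k^\infty(g)\simeq BU(k)\times BU(k)$ for every metric, or at least for a generic one. Our main result is that this is false.

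\begin{theorem}\label{thm:neg}
There is a non-empty $C^\infty$-open set of metrics $g$ on $\cpbar$ such that, for every $k\ge1$, some rational Betti number of $\M_k^\infty(g)$ exceeds the corresponding Betti number of $BU(k)\times BU(k)$.
\end{theorem}

The key ingredient is an irreducible $U(2)$-instanton in a moduli space of expected dimension $-1$, which we construct in section \ref{sec:construction}. Metrics carrying such an instanton form a wall. In section \ref{sec:neg} we show that on one side of the wall there are regular $SU(3)$-instantons of charge one which contribute extra cohomology to every $\M_k^\infty$. Theorem \ref{thm:pos} is proved in section \ref{sec:pos}.

\begin{rem}
Several of the methods are borrowed. Forcing a kernel by a change of sign, using Berger metrics, goes back to the work of Hitchin \cite{Hi} and B\"ar \cite{Ba} on harmonic spinors. Lemma \ref{lem:jets} builds on the generic metrics argument of Freed and Uhlenbeck \cite{FU} and on the device, familiar in control theory, of producing Lie brackets by rapid oscillation. For generic metrics and reducible instantons on definite manifolds, see Teleman \cite{Te}. The logarithmic estimate in lemma \ref{lem:path} is in the style of \cite{BG}, and the count in lemma \ref{lem:conn} is modelled on \cite{CB}.
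\end{rem}

\begin{rem}
The two theorems do not classify the metrics for which the equivalence holds. In particular, we do not know whether it holds for every unobstructed metric.
\end{rem}

\section{The construction of an obstructed instanton}\label{sec:construction}

For a bundle $E$ with an ASD connection, $H^i(E)$ denotes the cohomology of $\Omega^0(E)\to\Omega^1(E)\to\Omega^+(E)$. In the unitary case $H^2(E)$ is the space of closed self-dual (SD) forms with values in $E$. Let $L$ be a line bundle whose Chern class generates $H^2(X;\mathbf Z)$. For each metric, every line bundle on $X$ has a unique ASD connection up to gauge. By the index theorem,
\begin{equation}\label{eq:index}
h^1(L^j)-h^0(L^j)-h^2(L^j)=j^2-1 .
\end{equation}

\begin{theorem}\label{thm:exist}
For some metric on $X$, the bundle $Q=L\oplus\C$ carries an irreducible unitary ASD connection.
\end{theorem}

We will stretch a neck between $\RP$ and the conic $\sum z_i^2=0$. The operator for $L$ has a cokernel on the first side and a kernel on the second, and we will make their interaction change sign.

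Let $\sigma_1,\sigma_2,\sigma_3$ be the left-invariant forms on $SO(3)$ with $R^{-1}dR=\sum\sigma_a\,(e_a\times\cdot)$, and let $\xi_a$ be the dual vector fields. Below, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$ and $\sigma_{bc}=\sigma_b\wedge\sigma_c$, so $d\sigma_a=-\sigma_{bc}$. Let $\gamma_a$ be right multiplication by the half turn about $e_a$, and let $Y$ be the lens space $SO(3)/\gamma_2$. The unit vector
\[
z=R(\cos\theta\,e_3+i\sin\theta\,e_1),\qquad 0<\theta<\pi/4,
\]
identifies $(0,\pi/4)\times Y$ with the complement of $\RP$ ($\theta=0$) and the conic ($\theta=\pi/4$). Complex conjugation acts by $\gamma_3$. The Fubini--Study metric is
\[
d\theta^2+\cos^2\theta\,\sigma_1^2+\cos^22\theta\,\sigma_2^2+\sin^2\theta\,\sigma_3^2 .
\]

Put $e^t=\sin2\theta$ and take $L=\mathcal O(1)$. In the frame dual to $z$, forms with values in $L$ are complex forms which are odd under $\gamma_2$, and the standard connection is $\Theta=d+ie^t\sigma_2$. Its curvature is $i\omega$, where
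\[
\omega=e^t(dt\wedge\sigma_2-\sigma_{31}).
\]
The orientation of $X$ is $dt\wedge\sigma_1\wedge\sigma_{23}$. Conjugation lifts antilinearly to $L$, preserving $\Theta$. We call an $L$-valued form \emph{real} if it is invariant, that is, if $\gamma_3^*\alpha=\bar\alpha$.

A conformal structure is \emph{admissible} if it is invariant under conjugation and makes $\omega$ ASD. For positive functions $K_a(t)$, let $[K_1,K_2,K_3]$ be the structure with $\Lambda^\pm$ spanned by the forms $K_a\,dt\wedge\sigma_a\pm\sigma_{bc}$. It is admissible if $K_2=1$. The round cylinder $dt^2+\sum\sigma_a^2$ is $[1,1,1]$. The Fubini--Study structure has this form with $K_2=1$ and $K_3\,dt=\tan\theta\sec2\theta\,d\theta$.

Let $U=\RP\cup(\R\times Y)$ be the complement of the conic, with its end prolonged to $t=+\infty$. Forms odd under $\gamma_2$ are forms with values in the non-trivial flat real line bundle $\ell$ on $U$. Off the conic, $L=\ell\otimes\C$, and $\Theta$ differs from the flat connection by the smooth form $ie^t\sigma_2$. The field $\partial_t$ is the Liouville field of $e^t\sigma_2$. Translations in $t$ are therefore diffeomorphisms of $U$, and they preserve admissibility.

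\begin{lem}\label{lem:U}
Fix a unit vector $\mathbf n\in\R^3$, and put $x_a=\langle\mathbf n,Re_a\rangle$ and $w=x_2\sigma_1+x_1\sigma_2$. For some $\eta>0$ there is a smooth family, indexed by $s\in[-\eta,\eta]$, of admissible structures on $U$ with real closed SD forms $\phi_s\in\Omega^2(U;\ell)$, having the following properties. Near $\RP$ the family is constant and $\phi_s\ne0$. On $t\ge0$ the structure is $[1,1,1]$ and
\[
\phi_s=d\,(s\,e^{-t}\sigma_3+e^{-2t}w).
\]
\end{lem}

\begin{proof}
For $\beta=\sum\beta_a\sigma_a$ depending on $t$,
\[
d\beta=\sum_a\big(\dot\beta_a\,dt\wedge\sigma_a-(C\beta)_a\,\sigma_{bc}\big),\qquad (C\beta)_a=\beta_a-\xi_b\beta_c+\xi_c\beta_b .
\]
So $\phi=d\beta$ is SD for $[K_1,K_2,K_3]$ exactly when $\dot\beta_a=-K_a(C\beta)_a$. For $[1,1,1]$, the components of its SD and ASD parts are $\phi^\pm=\dot\beta\mp C\beta$. Put $w'=2x_1x_3\sigma_1+x_2^2\sigma_3$. From $\xi_ax_b=x_c=-\xi_bx_a$ and $\xi_ax_a=0$ we get
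\[
C\sigma_3=\sigma_3,\qquad Cw=2w,\qquad Cw'=2x_1x_3\,\sigma_1+(4x_1^2+3x_2^2-2)\,\sigma_3 .
\]
All the forms $\beta$ below are odd under $\gamma_2$ and even under $\gamma_3$.

We use the following observation twice. Suppose that, relative to $[1,1,1]$, we have $\phi^-=\mu\phi^+$ for a small smooth map $\mu:\Lambda^+\to\Lambda^-$ whose values have zero second component. By averaging we may assume that $\mu$ is invariant under $\gamma_2$ and $\gamma_3$. The graph of $\mu$ contains $\phi$ and is orthogonal to $\omega$. It is therefore the bundle $\Lambda^+$ of an admissible structure for which $\phi$ is SD.

We now define the structure and $\phi_s=d\beta$ on four intervals.

\emph{On $t\le-3$.} Take a structure $[K_1,1,K_3]$ which is Fubini--Study near $\RP$ and $[1,1,1]$ near $t=-3$. Let $\beta=u\sigma_3$, where $\dot u=-K_3u$ and $u=Ne^{-t}$ near $t=-3$. Near $\RP$, the function $u$ is smooth and even in $\theta$, and $\sigma_3$ is a connection form on the normal circle bundle. Hence $d\beta$ extends smoothly over $\RP$.

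\emph{On $[-3,-2]$.} Choose $y(t)$ equal to $0$ near $-3$ and to $e^{-2t}$ near $-2$, and let
\[
\beta=Ne^{-t}\sigma_3+y\,x_1\sigma_2-(\dot y+y)\,x_2\sigma_1 .
\]
Then $\phi^-$ is independent of $N$, vanishes near both ends, and has $\phi^-_2=0$. Also $\phi^+_3=-2Ne^{-t}$. Fix $N$ so large that the observation applies.

\emph{On $[-2,-1]$.} Take $[1,1,K_3]$, with $K_3=1$ near both ends, and $\beta=u\sigma_3+e^{-2t}w$, with $\dot u=-K_3u$. Then $d\beta$ is SD. Near $t=-1$ we have $u=\eta e^{-t}$, and by taking $K_3$ large we can make $\eta>0$ as small as we wish.

\emph{On $[-1,0]$.} Use a fixed cut-off to let $e^tu$ pass from $\eta$ to $s$. Put $p=(\dot u+u)/2$, which is $O(\eta)$ with its derivatives and vanishes near both ends. Let $\beta=u\sigma_3+e^{-2t}w+p\,w'$. Then
\begin{gather*}
\phi^-=\big(2(\dot p+p)x_1x_3,\ 0,\ 4p\,x_1^2+(\dot p+3p)x_2^2\big),\\
\phi_1^+=-4e^{-2t}x_2+2(\dot p-p)x_1x_3,\qquad \phi_2^+=-4e^{-2t}x_1 .
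\end{gather*}
Both $x_1$ and $x_2$ are combinations of $\phi_1^+$ and $\phi_2^+$ with smooth bounded coefficients. So $\phi^-=\mu\phi^+$, where $\mu=O(\eta)$ vanishes near both ends and has zero second component. The observation applies when $\eta$ is small.
\end{proof}

Represent these structures by conjugation invariant metrics which are constant in $s$ near $\RP$ and equal to the round cylinder on $t\ge0$. Let $D_U=d^*\oplus d^+$ act on $\ell\otimes\C$-valued one-forms. Since $H^*(Y;\ell)=0$, it is Fredholm from $L^2_1$ to $L^2$. Its kernel is $H^1(U;\ell\otimes\C)$ and its cokernel is the positive part of $H^2(U;\ell\otimes\C)$; see \cite{APS} or \cite[Ch.~3]{Do}. Now $H^*(U;\ell)=H^*(\RP;\ell)$ is a line in degree two. Thus $D_U$ is injective and its cokernel is spanned by $\phi_s$.

On the other piece $V=X\setminus\RP$ we use the metric
\[
g_V=f^{-1}dt^2+\sigma_1^2+f\sigma_2^2+\sigma_3^2,\qquad f=(1-e^t)(1+3e^t).
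\]
It is smooth across the conic and approaches the round cylinder at the rate $e^t$ as $t\to-\infty$. Its conformal class $[1/f,1,1/f]$ is admissible. Let $D_V=d_\Theta^*\oplus d_\Theta^+$.

\begin{lem}\label{lem:V}
The operator $D_V:L^2_1\to L^2$ is onto, and its kernel contains the real form
\[
b=\frac{e^t}{1+3e^t}\,(\sigma_3+i\sigma_1).
\]
\end{lem}

\begin{proof}
An element $(\zeta,\phi)$ of the cokernel decays exponentially and satisfies $d_\Theta\zeta+d_\Theta^*\phi=0$. The two terms are orthogonal, so $\zeta=0$ and $\phi$ is a closed $L^2$ SD form. This last condition is conformally invariant. The metric $\frac14e^{-t}g_V$ is LeBrun's complete scalar-flat K\"ahler metric on $\mathcal O(-4)$ \cite{Le}, with SD K\"ahler form $-\frac14d(e^{-t}\sigma_2)$. It has $W^+=0$, so by the Weitzenb\"ock formula $\phi$ is parallel. As the volume is infinite, $\phi=0$.

For $b=v(t)(\sigma_3+i\sigma_1)$ we have $d_\Theta^*b=0$ and
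\[
d_\Theta b=\dot v\,dt\wedge(\sigma_3+i\sigma_1)-(1-e^t)\,v\,(\sigma_{12}+i\sigma_{23}).
\]
This is ASD when $\dot v=v/(1+3e^t)$, which holds for the given $v$. The solution is bounded and the conic has codimension two, so it extends across the conic.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:exist}]
For large $T$ define admissible metrics $g_s$ on $X$ as follows. On $t\le-T$ use the metric of $U\cap\{t\le0\}$, translated by $-T$. On $t\ge1-T$ use $g_V$. In between, interpolate $f$ to $1$. The connection $\Theta$ is ASD for all these metrics. It differs from the flat connection by $O(e^{-T})$ on $t\le-T$ and by $O(e^t)$ on the neck $-T\le t\le-1$.

Let $D=d_\Theta^*\oplus d_\Theta^+$. It has index $0$ by \eqref{eq:index}, and $D_U$ has index $-1$. By additivity $D_V$ has index $1$, so $b$ spans its kernel. From now on we restrict to real forms. Choose an SD form $\psi$ supported near $\RP$ with $\langle\psi,\phi_s\rangle=1$, and a one-form $\rho$ of compact support in $V$ with $\langle b,\rho\rangle=1$. The operators
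\[
(a,\lambda)\mapsto D_Ua-\lambda\psi,\qquad a\mapsto(D_Va,\langle a,\rho\rangle)
\]
are isomorphisms. Patching their inverses with slowly varying cut-offs \cite[\S3.3]{Do} shows that
\[
\widetilde D(a,\lambda)=(Da-\lambda\psi,\ \langle a,\rho\rangle)
\]
is invertible for large $T$, with inverse bounded independently of $s$ and $T$. Define $(b_s,\lambda_s)$ by $\widetilde D(b_s,\lambda_s)=(0,1)$.

Let $b'$ be $b$, cut off on $[1-T,2-T]$. Then $\|Db'\|_{L^2}=O(e^{-T})$, so $\|b_s-b'\|_{L^2}=O(e^{-T})$. Let $\phi'$ be the SD part of the translate of $\phi_s$, cut off on $[-2,-1]$. On the neck $\phi'$ and its derivative are $O(e^{-t-T})$, so $\|D^*\phi'\|_{L^2}=O(\sqrt T e^{-T})$. Therefore
\[
\lambda_s=\langle Db_s,\phi'\rangle=\langle Db',\phi'\rangle+O(\sqrt Te^{-2T}).
\]
Apply Stokes' theorem on $[1-T,2-T]\times Y$. Since $\sigma_3\wedge dw=0$, we find
\[
\lim_{T\to\infty}e^T\lambda_s=\int_Y\sigma_3\wedge s\,d\sigma_3=-s\operatorname{vol}(Y).
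\]
Fix $T$ so large that $\lambda_\eta$ and $\lambda_{-\eta}$ have opposite signs.

Let $B_0$ be the sum of $\Theta$ and the trivial connection. Consider conjugation invariant one-forms $a=(a_0,a_1)$ with values in $\su(Q)=i\R\oplus L$, and the equations
\[
d_{B_0}^*a=0,\qquad F^+(B_0+a)=\lambda\psi,\qquad\langle a_1,\rho\rangle=r .
\]
Their linearization is the sum of $\widetilde D$ and the untwisted operator $d^*\oplus d^+$. The latter is invertible once constants are removed from its target, because $b_1=b^+=0$. For small $r$ there is thus a unique small solution, continuous in $s$, and it has $\lambda=r\lambda_s+O(r^2)$.

Fix a small $r\ne0$. Then $\lambda=0$ for some $s$, and $B_0+a$ is ASD for $g_s$. Since $a$ is small, non-zero and in Coulomb gauge, $B_0+a$ is not gauge equivalent to $B_0$. But $B_0$ is the only reducible ASD connection on $Q$, since $L^i\oplus L^j\cong Q$ forces $i+j=1$ and $ij=0$.
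\end{proof}

\section{Proof of theorem \ref{thm:neg}}\label{sec:neg}

There are three steps. We first move the instanton of theorem \ref{thm:exist} into general position. We then use it to produce regular $SU(3)$-instantons for an open set of metrics. Finally we detect these in the cohomology of $\M_k^\infty$.

Let $\mathcal C$ be the space of smooth conformal structures on $X$. Implicit function theorems are applied in its $C^r$ completions. The submanifolds that occur have finite codimension, so they are locally graphs of maps into finite dimensional spaces of smooth tensors. Smooth structures are therefore dense in them, and every smooth tangent vector at a smooth point is tangent to a curve of smooth structures.

In the first two lemmas the structure group is any Lie group, not necessarily compact, with Lie algebra $\hh$. We write $\Omega^*(\hh)$ and $\Omega^*(\hh^*)$ for forms with values in the adjoint and coadjoint bundles.

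\begin{lem}\label{lem:hol}
For an ASD connection $A$, there is a dense set of points at which the covariant derivatives of $F_A$, of all orders $\ge0$, span the holonomy algebra.
\end{lem}

\begin{proof}
The span has locally constant dimension on a dense open set. There it equals the local holonomy algebra $\mathfrak l_x$. Moreover $\mathfrak l_x$ is the full holonomy algebra provided that its dimension is constant on $X$. For both facts see \cite[\S II.10]{KN}.

We prove constancy as in \cite[Lemma 4.3.21]{DK}. In the radial gauge about $x$, the connection form takes values in $\mathfrak l_x$ near $x$. Its component $A''$ in a linear complement of $\mathfrak l_x$ satisfies
\[
|\partial_rA''+*_rdA''|\le \mathrm{const}\,|A''|,
\]
where $*_r$ is the star operator of the geodesic sphere of radius $r$. The operator $*_rd$ is symmetric and dominates its $r$-derivative. By the Agmon--Nirenberg unique continuation theorem \cite[\S7.1]{KM}, $A''=0$ up to the injectivity radius. Thus $\dim\mathfrak l_y\le\dim\mathfrak l_x$ whenever the distance from $x$ to $y$ is less than the injectivity radius of $X$. By symmetry the dimensions are equal.
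\end{proof}

\begin{lem}\label{lem:jets}
Let $\mathcal S\subset\mathcal C$ be a submanifold of finite codimension. Suppose given, smoothly in $g\in\mathcal S$, an ASD connection $A$ and a $d_A$-closed form $\chi\in\Omega^+(\hh^*)$. If the section $\langle\chi\otimes F_A\rangle$ of $\Lambda^2\otimes\Lambda^2$ vanishes for all $g\in\mathcal S$, then the values of $\chi$ annihilate the holonomy algebra of $A$.
\end{lem}

\begin{proof}
Take any local coordinates $(t,y_1,y_2,y_3)$. We claim that for all $N\geq0$ and all $g\in\mathcal S$,
\begin{equation}\label{eq:jets}
\langle\chi_{12},\nabla_1^NF_{12}\rangle=0,
\end{equation}
where the indices refer to the $y_i$. The case $N=0$ is the hypothesis. Assume \eqref{eq:jets} for $N$, and put $G=\nabla_1^NF_{12}$.

Regard one-forms and two-forms in $y$ as vectors in $\R^3$. A conformal structure is the same as a matrix function $S$ with definite symmetric part: the ASD forms are $\Phi+dt\wedge S\Phi$, and the SD forms are $P-dt\wedge S^TP$. Let $\Phi$ and $P$ be the spatial parts of $F_A$ and $\chi$, so that $P_3=\chi_{12}$. In temporal gauge our equations read
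\[
\partial_tA=S\Phi,\qquad\partial_tP=-\operatorname{curl}_A(S^TP),\qquad\operatorname{div}_AP=0 .
\]
For any $S$, the first two imply $\partial_t\operatorname{div}_AP=0$.

Vary the entry $S_{32}$ infinitesimally by $e^{i\nu t}f$, where $f(t,y)$ has compact support and $\nu$ is large. (We complexify the linearized equations.) The first two equations linearize to
\[
\partial_tz=\mathcal Kz+e^{i\nu t}z_0,\qquad z_0=\big(f\Phi_2\,dy_3,\ -\operatorname{curl}_A(fP_3\,dy_2)\big),
\]
where $\mathcal K$ differentiates only in $y$. Put
\[
z_\nu=e^{i\nu t}\sum_{j=0}^J(i\nu)^{-j-1}(\mathcal K-\partial_t)^jz_0 .
\]
This has compact support. Given $l$, it solves these two equations up to $O(\nu^{-2})$ in $C^l$ when $J$ is large. Integration in $t$ gives the same for the linearized third equation.

The leading term of $z_\nu$ does not change $A_1$ or $A_2$, hence does not change $G$. It changes $P_3$ by $-(i\nu)^{-1}e^{i\nu t}\nabla_1(fP_3)$. As $\langle P_3,G\rangle\equiv0$, the variation of $\langle P_3,G\rangle$ along $z_\nu$ is
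\begin{equation}\label{eq:var}
(i\nu)^{-1}e^{i\nu t}f\,\langle P_3,\nabla_1G\rangle+O(\nu^{-2}).
\end{equation}

Our variation of $S$ becomes tangent to $\mathcal S$ after adding an element of a fixed finite dimensional space. Let $z'_\nu$ be the derivative of the given family in the resulting direction. By the inductive hypothesis, $\langle P_3,G\rangle$ has zero variation along $z_\nu'$. Regard $z_\nu-z'_\nu$ as a variation $(a,\varphi)$ of $(A,\chi)$ on all of $X$. Its image under
\[
(a,\varphi)\mapsto(d_A^+a,\ \varphi^-,\ d_A\varphi+a\wedge\chi)
\]
lies within $O(\nu^{-2})$ of a fixed finite dimensional space. On a Coulomb slice for $a$, defined by an auxiliary inner product, this operator has finite dimensional kernel and closed range, by ellipticity. So, up to an infinitesimal gauge transformation, $z_\nu-z_\nu'$ also lies within $O(\nu^{-2})$ of a fixed finite dimensional space, in as strong a norm as we wish.

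The function $\langle P_3,G\rangle$ is gauge invariant. By \eqref{eq:var}, it follows that $e^{i\nu t}f\langle P_3,\nabla_1G\rangle$ lies within $O(\nu^{-1})$ of a fixed finite dimensional space of functions. It tends weakly to zero and has constant $L^2$ norm, so it vanishes. This proves \eqref{eq:jets}.

Now let $\gamma(\tau)$ be a curve starting at $x$, and $v(\tau)$ a vector field along it, with $\dot\gamma(0)$ and $v(0)$ independent. Let $\Pi$ be parallel transport back to $x$. Since the coordinates were arbitrary, \eqref{eq:jets} says that $\chi_x(\dot\gamma(0),v(0))$ annihilates the Taylor series of $\Pi F(\dot\gamma,v)$. In a chart centred at $x$, take
\[
\gamma=\delta\tau e+\gamma_0(\tau^2),\qquad v=\delta e'+\tau\partial_j,
\]
where $e,e'$ are independent and $\gamma_0$ is any polynomial curve starting at $x$. Divide by $\delta^2$ and let $\delta\to0$. We find that $\chi_x(e,e')$ annihilates the Taylor series of $\Pi F(\dot\gamma_0,\partial_j)$ along $\gamma_0$. The integral of this series is
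\[
\sum_m\sum_{i_1,\dots,i_m}(\nabla_{i_1}\cdots\nabla_{i_{m-1}}F_{i_mj})(x)\int_{0<\tau_1<\dots<\tau_m<\tau}d\gamma_0^{i_1}(\tau_1)\cdots d\gamma_0^{i_m}(\tau_m).
\]
Rescaling $\gamma_0$ separates the values of $m$. For fixed $m$, the identity extends by approximation to the path with successive segments $c_1\partial_{i_1},\dots,c_m\partial_{i_m}$, and the coefficient of $c_1\cdots c_m$ isolates a single term. Hence $\chi_x$ annihilates every covariant derivative of $F_A$. Lemma \ref{lem:hol} and continuity finish the proof.
\end{proof}

Let $B$ be an ASD connection on $Q$, and put $E=Q\oplus L^{-1}$. Then $c_1(E)=0$, $c_2(E)=1$, and $\su(E)=\mathfrak u(Q)\oplus(Q\otimes L)$. We write $\kk=\mathfrak u(2)$, and we use the same letter for a representation of $U(2)$ and the associated bundle. We abbreviate $\int_X\langle\chi\wedge\alpha\rangle$ to $(\chi,\alpha)$.

\begin{lem}\label{lem:wall}
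There are a metric $g_0$ and an irreducible ASD connection $B$ on $Q$ such that:
\begin{enumerate}
\item $H^1(\kk)=H^1(Q)=H^1(L)=0$ and $H^2(Q\otimes L)=0$;
\item $H^2(\kk)$ is a line $\R\chi$, and $H^1(Q\otimes L)\cong\C^3$;
\item the Hermitian form $q(u)=\frac12(\chi,[u\wedge u])$ on $H^1(Q\otimes L)$ is non-degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal U$ be the space of pairs $(g,[B])$ with $B$ irreducible and ASD on $Q$. It is non-empty by theorem \ref{thm:exist}. Every such $B$ has holonomy $U(2)$, since $X$ is simply connected and $c_1(Q)\neq0$. By Freed and Uhlenbeck (\cite{FU}, \cite[\S4.3]{DK}), the map $\chi\mapsto\langle\chi\otimes F_B\rangle$ is injective on $H^2(\kk)=H^2(\su(Q))$, and $\mathcal U$ is a manifold. The derivative of $\mathcal U\to\mathcal C$ has kernel $H^1(\kk)$, and the annihilator of its image consists of the tensors $\langle\chi\otimes F_B\rangle$.

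By semicontinuity, we may shrink $\mathcal U$ so that the dimensions of $H^*(\pp)$ are constant for
\[
\pp=\su(Q),\quad Q,\quad L=\det Q,\quad Q\otimes L .
\]
Then $\mathcal U\to\mathcal C$ has constant rank. After shrinking again, it is a submersion with a section onto a submanifold $\mathcal S$ of finite codimension.

We will use the following consequence of lemma \ref{lem:jets}.

\smallskip
\noindent$(*)$ \emph{Let $\hh=\kk\ltimes\mathfrak n$ with $\mathfrak n$ nilpotent. Suppose that, smoothly over $\mathcal S$, we have ASD $\hh$-connections $\widetilde B$ lifting $B$, and closed forms $\widetilde\chi\in\Omega^+(\hh^*)$. Then $\widetilde\chi$ annihilates the intersection of $\mathfrak n$ with the holonomy algebra of $\widetilde B$.}
\smallskip

Indeed, differentiate the ASD equation for $\widetilde B$ along $\mathcal S$ and pair with $\widetilde\chi$. This shows that $\langle\widetilde\chi\otimes F_{\widetilde B}\rangle$ annihilates $T\mathcal S$. It therefore equals $\langle\chi'\otimes F_B\rangle$ for a unique $\chi'\in H^2(\kk)$, which depends smoothly on $g$. Pull $\chi'$ back by $\hh\to\kk$ and apply lemma \ref{lem:jets} to $\widetilde\chi-\chi'$. This proves $(*)$.

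\emph{Proof of (1) and (2).} Let $\pp$ be one of the four representations. Each is non-trivial and irreducible over $\R$. If $u$ represents a non-zero class in $H^1(\pp)$, then $B+u$ is an ASD connection for $U(2)\ltimes\pp$, with $\pp$ abelian.

Its holonomy algebra is all of $\kk\ltimes\pp$. For otherwise it meets $\pp$ trivially and is the graph of a cocycle $\kk\to\pp$. Such a cocycle is a coboundary. The holonomy group, being connected, then fixes a point of the affine space $\pp$. This gives a section $\zeta$ with $d_B\zeta+u=0$, a contradiction.

Suppose that $H^1(\pp)$ and $H^2(\pp)$ are both non-zero. Choose nowhere zero local sections $u$ and $\chi_1$ of these bundles over $\mathcal U$. A form $(\chi_0,\chi_1)\in\Omega^+(\kk^*\oplus\pp^*)$ is closed for $B+u$ exactly when
\[
(\chi_0,d_Ba)+(\chi_1,a\wedge u)=0\quad\text{for all }a\in\Omega^1(\kk).
\]
This can be solved for $\chi_0$ provided that $(\chi_1,a\wedge u)=0$ whenever $d_B^+a=0$. By constancy of rank, such an $a$ is tangent to a curve of ASD connections for the same metric. Differentiating $d_B^+u=0$ along this curve gives the required vanishing. Green's operators provide a smooth choice of $\chi_0$. Now $(*)$ gives $\chi_1=0$, a contradiction.

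So for each $\pp$, one of $H^1(\pp)$ and $H^2(\pp)$ vanishes. Also $H^0(\pp)=0$. By \eqref{eq:index}, the indices are $-1$ (over $\R$) and $-1,0,3$ (over $\C$). This proves (1) and (2).

\emph{Proof of (3).} Shrink $\mathcal U$ so that $q$ has constant rank. Suppose that it is degenerate, and let $u$ be a nowhere zero local section of its kernel. Take $\pp=Q\otimes L$, so that $\su(3)=\kk\oplus\pp$ and $[\pp,\pp]=\kk$. Let
\[
\hh=\kk\oplus\eps\pp\oplus\eps^2\kk\subset\su(3)\otimes\R[\eps]/(\eps^3).
\]
Since $q(u)=0$, we can solve $d_B^+a+\frac12[u\wedge u]^+=0$. Then $\widetilde B=B+\eps u+\eps^2a$ is ASD. By the argument above, its holonomy algebra maps onto $\hh/\eps^2\kk$. It therefore contains $\eps^2[\pp,\pp]=\eps^2\kk$.

A form $\widetilde\chi=(\chi_0,\chi_1,\chi)$ is closed for $\widetilde B$ exactly when, for all $u'\in\Omega^1(\pp)$ and $a'\in\Omega^1(\kk)$,
\begin{gather*}
(\chi_1,d_Bu')+(\chi,[u\wedge u'])=0,\\
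(\chi_0,d_Ba')+(\chi_1,[u\wedge a'])+(\chi,[a\wedge a'])=0 .
\end{gather*}
The first equation can be solved for $\chi_1$ because $u\in\ker q$. As $H^1(\kk)=0$, the second can be solved for $\chi_0$ provided that its last two terms sum to zero for $a'=d_B\zeta$. This follows by pairing $d^+_{\widetilde B}d_{\widetilde B}\zeta=0$ with $(0,\chi_1,\chi)$ and using the first equation. All choices can again be made smoothly. Now $(*)$ gives $\chi=0$, a contradiction.
\end{proof}

For the rest of this section, cohomology of spaces has rational coefficients. Moduli spaces are locally real analytic sets, so singular and \v Cech cohomology agree. Let $Z_k\subset\M_k^{2k+1}(g)$ be the open set of instantons with $H^0(E)=H^1(E)=0$. The group $U(2k+1)$ acts on it by changing the framing. Consider the map which forgets compact supports,
\[
j_k:H^*_{c,U(2k+1)}(Z_k)\longrightarrow H^*_{U(2k+1)}(Z_k).
\]

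\begin{lem}\label{lem:support}
There is a non-empty open set of metrics for which $j_k\ne0$ for all $k\ge1$.
\end{lem}

\begin{proof}
Take $g_0$ and $B$ from lemma \ref{lem:wall}, and consider the resulting instanton on $E=Q\oplus L^{-1}$. It has $H^1(E)=0$, $H^1(\su(E))=\C^3$ and $H^2(\su(E))=\R\chi$. Its stabilizer is a circle, acting non-trivially on $\C^3$ by scalars.

Since $\langle\chi\otimes F_B\rangle\ne0$, there is a path of metrics $g_\tau$ along which the Kuranishi map $\R\times\C^3\to\R$ has non-zero $\tau$-derivative. At $\tau=0$ the quadratic term of this map is $q$. Reverse $\tau$ if necessary. By the equivariant Morse lemma, the moduli space for $g_\tau$ is then locally
\[
O=\{(u',u'')\in\C^p\times\C^{3-p}:|u'|^2-|u''|^2=\tau\}/U(1),\qquad p=2\text{ or }3 .
\]

Fix a small $\tau>0$. Then $O$ is a four-manifold of irreducible instantons with $H^2(\su(E))=0$. By semicontinuity they have $H^1(E)=0$, and $H^1(L)=0$. The locus $u''=0$ is either a component $\mathbf{CP}^2$ or a sphere of self-intersection $\pm1$. In both cases its Thom class has non-zero restriction to it, so $H^*_c(O)\to H^*(O)$ is non-zero. Because these instantons are regular, a neighbourhood of this compact locus persists, with the same properties, for all $g$ near $g_\tau$. These $g$ form our open set.

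The preimage of $O$ is open in $Z_1$, and $U(3)$ acts on it with the centre as stabilizer. Rationally, $H^*(O)$ injects into its equivariant cohomology, since $SU(3)$ acts with finite stabilizers and the same orbits. Hence $j_1\ne0$.

Replacing the unitary group by its maximal torus $\mathbf T$ tensors $j_k$ with the free module $H^*(B\mathbf T)$ over $H^*(BU(2k+1))$. So we may work with $\mathbf T=T^3\times T'$, where $T'$ acts on the last $2k-2$ coordinates. A point fixed by $T'$ is the sum of a rank three instanton and $2k-2$ line bundles. Require the first $k-1$ of these to be $L$ and the others to be $L^{-1}$. This defines an open and closed subset of $Z_k^{T'}$, which is a copy of $Z_1$ because $H^0(L^{\pm1})=H^1(L^{\pm1})=0$.

Choose $\alpha\in H^*_{c,\mathbf T}(Z_1)$ with non-zero image in $H^*_{\mathbf T}(Z_1)$. By the localization theorem \cite[Ch.~III]{Hs}, applied to one-point compactifications, $H^*_{c,\mathbf T}(Z_k)\to H^*_{c,\mathbf T}(Z_k^{T'})$ becomes an isomorphism on inverting the Chern classes of the characters which are non-trivial on $T'$. So $e\alpha$ extends to $H^*_{c,\mathbf T}(Z_k)$ for some product $e$ of these classes. But $e$ is not a zero divisor in
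\[
H^*_{\mathbf T}(Z_1)=H^*_{T^3}(Z_1)\otimes H^*(BT').
\]
The extension therefore has non-zero image in $H^*_{\mathbf T}(Z_k)$.
\end{proof}

For any metric, the framings of $L^{\oplus k}\oplus(L^{-1})^{\oplus k}\oplus\C^{N-2k}$ form a flag manifold in $\M_k^N$. In the limit these give a subspace
\[
R=BU(k)\times BU(k)\subset\M_k^\infty(g),
\]
with tautological bundles $W,W'$. Let $\mathbb E$ be the universal bundle on $\M_k^N\times X$. On the flag manifold its class in $K$-theory satisfies
\begin{equation}\label{eq:univ}
\mathbb E-\C^N=W\otimes(L-1)+W'\otimes(L^{-1}-1).
\end{equation}
The slant products of its Chern character with a line and with $[X]$ are non-zero multiples of $\operatorname{ch}W-\operatorname{ch}W'$ and $\operatorname{ch}W+\operatorname{ch}W'$. Hence the restriction
\[
H^*(\M_k^\infty(g))=\varprojlim H^*(\M_k^N(g))\longrightarrow H^*(R)
\]
is onto. It remains to find a non-zero class in its kernel when $g$ is as in lemma \ref{lem:support}.

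Put $n=2k+1$, and let $V_n(\C^N)$ be the Stiefel manifold. Adding a trivial connection defines a map
\[
Z_k^N=V_n(\C^N)\times_{U(n)}Z_k\longrightarrow\M_k^N(g),
\]
which is injective because $H^0(E)=0$. It is also open. Indeed $H^1(E)=0$ and $b_1(X)=0$, so $U(N-n)$ acts trivially on $H^1(\su(E\oplus\C^{N-n}))$. By the equivariant Kuranishi model, every nearby ASD connection in the slice is fixed by $U(N-n)$, and so splits off the trivial summand.

Choose a class with non-zero image under $j_k$. It gives a compactly supported class on each $Z_k^N$, which we extend by zero to $\M_k^N(g)$. The extensions are compatible, since $Z_k^{N+1}\cap\M_k^N=Z_k^N$. They are non-zero for large $N$, as one sees by restricting back to $Z_k^N$. They vanish on $R$, which is disjoint from every $Z_k^N$. This proves theorem \ref{thm:neg}. \qed

\section{Proof of theorem \ref{thm:pos}}\label{sec:pos}

We first reduce to the Fubini--Study metric, and then find the connectivity of King's space of monad data.

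\begin{lem}\label{lem:path}
A smooth path $g_t$, $0\le t\le1$, of unobstructed metrics induces diffeomorphisms $\M_k^n(g_0)\cong\M_k^n(g_1)$ which commute with the inclusions in $n$.
\end{lem}

\begin{proof}
The union of the spaces $\M_k^n(g_t)$ is a manifold which submerses onto $[0,1]$. Let $\pi_t^+$ be the projection onto SD forms. We lift $\partial_t$ by
\[
\dot A=-d_A^*\phi,\qquad\text{where }\phi\in\Omega^+(\su(E)),\quad d_A^+d_A^*\phi=\dot\pi_t^+F_A .
\]
This lift is gauge invariant and commutes with adding a trivial connection. We must show that no trajectory bubbles. Constants below depend only on $k$, $n$ and the path. We use the Weitzenb\"ock formula \cite{AHS,FU}
\begin{equation}\label{eq:W}
2d_A^+d_A^*=\nabla_A^*\nabla_A+\tfrac13\mathrm{scal}-2W^+ .
\end{equation}

First, $\|\phi\|_{L^2}\le C\|d_A^*\phi\|_{L^2}$ for all SD forms $\phi$ and all ASD connections $A$. Otherwise there are $t_i,A_i,\phi_i$ with $\|\phi_i\|_{L^2}=1$ and $d_{A_i}^*\phi_i\to0$. By \eqref{eq:W} and the Kato and Sobolev inequalities, the $\phi_i$ are bounded in $L^4$, so their $L^2$ norm does not concentrate at points. Along a subsequence converging in the sense of Uhlenbeck, they give a non-zero closed SD form for the limit connection. This contradicts the hypothesis.

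Since $\|F_A\|_{L^2}$ is constant, the form $\phi$ in our lift is bounded in $L^2$, and then in $L^4$ by \eqref{eq:W}. Put $M=2+\|F_A\|_{L^\infty}$. By \eqref{eq:W} we have $d^*d|\phi|\le C(|\phi|+|F_A|)$ weakly. Hence
\[
\|\phi\|_{L^\infty}\le C+C\sup_x\int_X\frac{|F_A|}{\operatorname{dist}(x,\cdot)^2}\le C\sqrt{\log M},
\]
where we split the integral at distance $M^{-1/2}$ and use the Cauchy--Schwarz inequality outside.

Rescale a ball of radius $cM^{-1/2}$ to unit size, with $c$ small. In an Uhlenbeck gauge the ASD connection $A$ then has uniform interior bounds on all derivatives. Interior elliptic estimates give
\[
|\nabla_A^2\phi|\le CM(1+\|\phi\|_{L^\infty}).
\]
As $\dot F_A=-d_Ad_A^*\phi$, we obtain $|\dot M|\le CM\sqrt{\log M}$ almost everywhere. So $M$ is bounded along each trajectory. Sets on which $M$ is bounded are relatively compact, and the flow exists on all of $[0,1]$.
\end{proof}

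By \eqref{eq:W}, metrics with $\frac13\mathrm{scal}-2W^+>0$ are unobstructed. Consider a K\"ahler metric on $\mathbf{CP}^2$, with the orientation of $X$. Every unit SD form is $(e^{12}-e^{34})/\sqrt2$ in some unitary frame. On it the quadratic form $\frac13\mathrm{scal}-2W^+$ equals four times the bisectional curvature of the complex lines $e_{12}$ and $e_{34}$. Positivity of bisectional curvature is preserved by the normalized K\"ahler--Ricci flow \cite{Mo}, and under this condition the flow converges smoothly to a metric of constant holomorphic sectional curvature \cite{CT}. The limit is the Fubini--Study metric, up to scale and the action of the connected group $PGL(3,\C)$. This proves the second paragraph of theorem \ref{thm:pos}.

From now on $g$ is the Fubini--Study metric. We recall King's description \cite{Ki}, in the form given in \cite{BS}. Let $W_0,W_1$ have dimension $k$. Let $I$ be the variety of linear maps
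\[
a_1,a_2:W_1\to W_0,\qquad x:W_0\to W_1,\qquad b:\C^n\to W_0,\qquad c:W_1\to\C^n
\]
with $a_1xa_2-a_2xa_1+bc=0$. Let $\Delta\subset I$ be the set on which some $0\ne w\in W_0^*$ satisfies
\[
wb=0,\qquad wa_ix=\lambda_iw,\qquad w(\mu_1a_1+\mu_2a_2)=0,
\]
for some $\lambda,\mu\in\C^2$ with $\mu\ne0$ and $\lambda_1\mu_1+\lambda_2\mu_2=0$. Let $\Delta'$ be its image under transposition, $(a_i,x,b,c)\mapsto(a_i^T,x^T,-c^T,b^T)$. Then the open set $A_k^n=I\setminus(\Delta\cup\Delta')$ is a principal $Gl(k)\times Gl(k)$ bundle over $\M_k^n$. It is smooth of complex dimension $d=2k^2+2nk$. Bryan and Sanders showed that $A_k^\infty$ is contractible. So $\M_k^\infty\simeq BU(k)\times BU(k)$, and $A_k^n$ is the homotopy fibre of $\M_k^n\to\M_k^\infty$.

\begin{lem}\label{lem:conn}
For $n\ge2$, the space $A_k^n$ is $(2n-4)$-connected.
\end{lem}

\begin{proof}
For fixed $z=(a_1,x,b)$, the equation of $I$ is linear in $(a_2,c)$. The dual of the cokernel of this linear map is
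\[
N_z=\{y\in\Hom(W_0,W_1):ya_1x=xa_1y,\ yb=0\}.
\]

We claim that the triples $(y,a_1,x)$ with $ya_1x=xa_1y$ and $\operatorname{rk}y=r$ form a set of dimension at most $2k^2+r$. The pair $(y,a_1)$ is a representation $P$ of the oriented cycle with two vertices. Let $t$ act by $a_1y$ on $W_0$ and by $ya_1$ on $W_1$. The possible $x$ form the space $\Hom_{\C[t]}(W_0,W_1)$. The isomorphism class of $P$ has dimension $2k^2-\dim\End P$. There are finitely many classes for each characteristic polynomial of $a_1y$, and this polynomial has at most $r$ non-zero roots. So the claim follows from
\begin{equation}\label{eq:hom}
\dim\Hom_{\C[t]}(W_0,W_1)\le\dim\End P .
\end{equation}

On the summand where $t$ is invertible, the two sides of \eqref{eq:hom} agree. The nilpotent summand is a sum of uniserial representations. Let $M,N$ be two of these, with dimension vectors $(m_0,m_1)$ and $(n_0,n_1)$, and let $l$ be the smaller of their lengths. Counting the quotients of each which are submodules of the other gives
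\[
\dim\Hom(M,N)+\dim\Hom(N,M)=l+(m_0-m_1)(n_0-n_1).
\]
The corresponding contribution to the left side of \eqref{eq:hom} is
\[
\min(m_0,n_1)+\min(n_0,m_1)\le l .
\]
On summing over all ordered pairs, the products add up to a square. This proves \eqref{eq:hom} and the claim.

The condition $yb=0$ leaves $n(k-r)$ parameters for $b$. So the pairs $(z,y)$ with $0\ne y\in N_z$ form a set of dimension at most $2k^2+nk-(n-1)$. Consequently, for $e\ge1$, the set $\{z:\dim N_z=e\}$ has codimension at least $n-1+e$ in the affine space of all $z$. The fibre of $I$ over such a point has dimension $nk+e$.

Let $I'\subset I$ be the open set where $N_z=0$. It is a vector bundle over the complement of a subvariety of codimension at least $n$ in an affine space. So it is smooth of dimension $d$ and $(2n-2)$-connected. Moreover $\dim(I\setminus I')\le d-(n-1)$.

At a point of $\Delta$, the number $\lambda_1$ is an eigenvalue of $a_1x$, and so also of $xa_1$. If $v$ is an eigenvector of $xa_1$ for it, then $v\otimes w\in N_z$. Thus $\Delta\subset I\setminus I'$, and both $\Delta$ and $\Delta'$ have dimension at most $d-(n-1)$.

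It follows that $A_k^n\cap I'$ is the complement of a subvariety of complex codimension at least $n-1$ in each of the manifolds $A_k^n$ and $I'$. Both inclusions are $(2n-3)$-connected, and the lemma follows.
\end{proof}

By lemma \ref{lem:conn}, the map $\M_k^n\to\M_k^\infty$ is $(2n-3)$-connected. To see that this is optimal, consider the class
\[
c_{n+1}(\mathbb E)/[X]\in H^{2n-2}(\M_k^\infty;\mathbf Q).
\]
It vanishes on $\M_k^n$, where $\mathbb E$ has rank $n$. Pull it back along the map $\mathbf{CP}^\infty\to R$ given by $W=W'=\mathcal O(1)^{\oplus k}$. Put $v=c_1(\mathcal O(1))$ and $h=c_1(L)$. By \eqref{eq:univ},
\[
c(\mathbb E)=\Big(1-\frac{h^2}{(1+v)^2}\Big)^k=1-\frac{k\,h^2}{(1+v)^2},
\]
so the class pulls back to $\pm kn\,v^{n-1}\ne0$. Thus $H^{2n-2}(\M_k^\infty)\to H^{2n-2}(\M_k^n)$ is not injective, and the inclusion is not $(2n-2)$-connected. With lemma \ref{lem:path}, this proves theorem \ref{thm:pos}. \qed

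\begin{thebibliography}{San2}

\bibitem[AHS]{AHS} M. Atiyah, N. Hitchin and I. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978).

\bibitem[APS]{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem[Ba]{Ba} C. B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct. Anal. 6 (1996).

\bibitem[BG]{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980).

\bibitem[BS]{BS} J. Bryan and M. Sanders, \emph{The rank stable topology of instantons on $\cpbar$}, Proc. Amer. Math. Soc. 125 (1997), 3763--3768.

\bibitem[BS2]{BS2} J. Bryan and M. Sanders, \emph{Instantons on $S^4$ and $\cpbar$, rank stabilization, and Bott periodicity}, Topology 39 (2000).

\bibitem[Bu]{Bu} N. Buchdahl, \emph{Instantons on $n\mathbf{CP}_2$}, J. Differential Geom. 37 (1993), 669--687.

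\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem[CT]{CT} X. X. Chen and G. Tian, \emph{Ricci flow on K\"ahler--Einstein surfaces}, Invent. Math. 147 (2002).

\bibitem[Do]{Do} S. Donaldson, \emph{Floer Homology Groups in Yang--Mills Theory}, Cambridge University Press, 2002.

\bibitem[DK]{DK} S. Donaldson and P. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem[FU]{FU} D. Freed and K. Uhlenbeck, \emph{Instantons and Four-Manifolds}, Springer, 1984.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).

\bibitem[Hs]{Hs} W.-Y. Hsiang, \emph{Cohomology Theory of Topological Transformation Groups}, Springer, 1975.

\bibitem[Ki]{Ki} A. King, \emph{Instantons and holomorphic bundles on the blown-up plane}, thesis, Oxford, 1989.

\bibitem[Kir]{Kir} F. Kirwan, \emph{Geometric invariant theory and the Atiyah--Jones conjecture}, The Sophus Lie Memorial Conference, Scandinavian University Press, 1994.

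\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry I}, Interscience, 1963.

\bibitem[Le]{Le} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988).

\bibitem[Mo]{Mo} N. Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988).

\bibitem[Sa]{Sa} M. Sanders, \emph{Classifying spaces and Dirac operators coupled to instantons}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[San1]{San1} J. P. Santos, \emph{Rank stable instantons over positive definite four manifolds}, arXiv:math/0301158.

\bibitem[San2]{San2} J. P. Santos, \emph{Holomorphic bundles on the blown-up plane and the bar construction}, Algebr. Geom. Topol. 20 (2020), 2177--2268.

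\bibitem[Ta]{Ta} C. Taubes, \emph{The stable topology of self-dual moduli spaces}, J. Differential Geom. 29 (1989).

\bibitem[Te]{Te} A. Teleman, \emph{Harmonic sections in sphere bundles, normal neighborhoods of reduction loci, and instanton moduli spaces on definite 4-manifolds}, Geom. Topol. 11 (2007).

\end{thebibliography}

\end{document}
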